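\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Gauge Invariance from a Vector Field Constraint:\\[4pt] a Proof and its Limits}

\bigskip\bigskip

\textbf{Abstract}
\end{center}

We study when the constraint $A_\mu^aA^{a\mu}=\pm M^2$, imposed on the equations of motion without a Lagrange multiplier, forces gauge invariance. We allow any number of vector, scalar and Dirac fields, arbitrary smooth bosonic couplings with at most one derivative, and arbitrary non-derivative couplings to fermion bilinears. We assume no internal symmetry to be gauged, no renormalisability and no identity among the equations of motion. The equations and the constraint are proved to imply no further restriction on the fields if and only if, on the constraint surface, the equations are those of a Yang-Mills theory. The Maxwell kinetic term, the compact Lie algebra and its action on matter are all derived. The limit on derivatives cannot be dropped: a Lagrangian with operators of dimension six preserves the constraint and has no gauge symmetry. This disproves the gauge symmetry emergence conjecture in its general form. We also show that the constraint is an attainable gauge on every bounded region, but not always on the whole of space-time.

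\thispagestyle{empty}\newpage

\section{Introduction}

Gauge invariance is normally postulated, and it has long been asked whether it could instead follow from some property of the vacuum. One proposal, due to Bjorken \cite{bjorken}, treats the photon as a Goldstone boson of spontaneous Lorentz invariance violation (SLIV). Its simplest realization fixes the length of the vector potential, as in the models of Dirac \cite{dirac} and Nambu \cite{nambu}. For $D$ vector fields we write this constraint as
\begin{equation}
C\equiv\kappa_{ab}A^a_\mu A^{b\mu}-n^2M^2=0,\qquad n^2=\pm1, \label{con}
\end{equation}
where $\kappa$ is a positive definite matrix and $n_\mu$ is a unit vector. For a Lagrangian that is gauge invariant from the start, much is known. Lorentz violating amplitudes cancel at tree level and at one loop in QED \cite{nambu,ac}, and the usual gauge theory is recovered when currents are conserved and the Gauss laws hold initially \cite{bluhm,eu}.

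Chkareuli, Froggatt, Jejelava and Nielsen \cite{cfjn} argued that gauge invariance need not be put in. If the constraint is added to the full equations of motion, and the fields are not to be restricted any further, a global symmetry of the Lagrangian should become local. Their argument takes renormalisable couplings and writes the divergence of the vector field equations as a combination of Eulerians with coefficients linear in the fields. The global symmetry supplies the Lie algebra. Noether's second theorem is then applied, although the identity is only available on the constraint surface. In the later treatment \cite{cfn} the higher terms of this identity are neglected, and it is left open whether they could break the gauge symmetry. The claim for an arbitrary Lagrangian is stated in \cite{gse} as the gauge symmetry emergence conjecture.

The familiar uniqueness results for Yang-Mills couplings do not settle this question. They start from the spin-1 condition \cite{op} or from a gauge invariant free theory \cite{unique}, and they use fields near $A=0$ with no algebraic restriction. Here the kinetic term is unknown, and consistency is required only on a hypersurface that does not contain $A=0$.

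In the present article we solve the problem for all Lagrangians of the form
\begin{eqnarray}
L&=&-\frac14f^a_{\mu\nu}f^{a\mu\nu}-\frac12\xi_{ab}(\partial\cdot A^a)(\partial\cdot A^b)+\frac12\partial_\mu\phi^i\partial^\mu\phi^i \notag\\
&&+B^\mu_I(\Phi)\partial_\mu\Phi^I-V(\Phi)+\psi^\dagger\big(i\alpha^\mu\partial_\mu-h(\Phi)\big)\psi . \label{L}
\end{eqnarray}
The metric is $\eta={\rm diag}(+,-,-,-)$. The real bosonic fields are collected in $\Phi^I=(A^a_\mu,\phi^i)$, and $\psi$ is a column of Dirac fields, treated as classical commuting spinors. Further, $f^a_{\mu\nu}=\partial_\mu A^a_\nu-\partial_\nu A^a_\mu$, $\alpha^\mu=\gamma^0\gamma^\mu$, and $\xi$ is any constant symmetric matrix. The functions $B$, $V$ and $h=h^\dagger$ are smooth and covariant under proper Lorentz transformations, and otherwise arbitrary. Thus operators of any mass dimension may be present\footnote{Up to total derivatives and normalization of the fields, (\ref{L}) includes every Lorentz invariant Lagrangian of dimension at most four that conserves total fermion number and has kinetic terms of the usual sign for the transverse vector modes and for matter.}. The Eulerians are
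\begin{equation}
E_I=K_{IJ}(\partial)\Phi^J+\Omega^\mu_{IJ}\partial_\mu\Phi^J-V_I-\psi^\dagger h_I\psi,\qquad E_\psi=(i\alpha^\mu\partial_\mu-h)\psi . \label{E}
\end{equation}
Here $\Omega^\mu_{IJ}=\partial_IB^\mu_J-\partial_JB^\mu_I$, $V_I=\partial_IV$ and $h_I=\partial_Ih$. The matrix $K(k)$ has the vector block $\delta_{ab}(k^2\eta^{\nu\rho}-k^\nu k^\rho)+\xi_{ab}k^\nu k^\rho$ and the scalar block $-k^2\delta_{ij}$. When $I$ refers to $A^a_\nu$ we write $E^\nu_a$, $\Omega^{\mu\nu}_{aJ}$, $h^\nu_a$ and so on.

We give the requirement of \cite{cfjn} the following precise form. Let $\Sigma$ be a connected component of the surface (\ref{con}); there is only one unless $D=1$ and $n^2=1$. \emph{Data of order $r$} are the Taylor coefficients at a point of $\Phi$ up to order $r$ and of $\psi$ up to order $r-1$. They are \emph{admissible} if $A\in\Sigma$ at that point and
\begin{equation}
\partial^sC=0\quad(s\le r),\qquad \partial^sE_I=\partial^sE_\psi=0\quad(s\le r-2). \label{adm}
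\end{equation}
These are the conditions that the constraint and the equations put on the data directly. We call the theory \emph{unrestricted} if, for $r=1,2,3$, all admissible data of order $r$ can be continued to admissible data of order $r+1$. In other words, differentiation produces no supplementary condition\footnote{This is the standard notion of formal integrability \cite{seiler}, required only at the first three orders. It holds, in particular, if all admissible data belong to smooth local solutions. Related integrability conditions have been used to study interactions in \cite{kls}.}. The definition does not presuppose a gauge symmetry: without the constraint, every theory (\ref{L}) with invertible $\xi$ would satisfy it. With the constraint we obtain the following result.

\medskip
\noindent\textbf{Theorem.} \emph{The theory (\ref{con}), (\ref{L}) is unrestricted if and only if $\xi=0$ and, for all fields with $A(x)\in\Sigma$, its Eulerians equal those of a gauge invariant Lagrangian}
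\begin{equation}
L_{YM}=-\frac14F^a_{\mu\nu}F^{a\mu\nu}+\frac12\nabla_\mu\phi^i\nabla^\mu\phi^i-U(\phi)+\psi^\dagger\big(i\alpha^\mu\nabla_\mu-\mathcal M(\phi)\big)\psi . \label{YM}
\end{equation}
\emph{The gauge algebra is compact and of dimension $D$, with Abelian factors allowed. It acts on the scalars by rotations and translations, and on the fermions by a unitary, possibly chiral, representation. In this case admissible data can be continued to all orders.}

\emph{If $\xi_{ab}$ is a multiple of $\delta_{ab}$, the same holds for any smooth Lorentz invariant function $C(A)$, with $\Sigma$ a connected component of the set $C=0$, $dC\ne0$.}
\medskip

In Sec.~2 we treat one vector field coupled to fermions and obtain QED. We then examine whether (\ref{con}) is an attainable gauge, and give a counterexample to the conjecture of \cite{gse} lying just outside the class (\ref{L}). In Sec.~3 we prove the theorem in general. Our conclusions are in Sec.~4.

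\section{Abelian theory}

Let $D=1$ and $\kappa=1$, with no scalars, and assume that the theory is unrestricted. We begin with the kinetic term. Suppose $\xi\ne0$ and form
\begin{equation}
Q=\Box^2C-2A_\nu\Big(\Box E^\nu+\frac{1-\xi}{\xi}\,\partial^\nu\partial\cdot E\Big). \label{Q}
\end{equation}
The highest term in the bracket is $\Box^2A^\nu$, so fourth derivatives cancel. Hence $Q$ is a function of the data of order 3. It vanishes on all admissible ones, because they can be continued to order 4.

Fix $A\in\Sigma$ and consider data with $\partial_\mu A_\nu=0$ and $\psi=0$. The bosonic conditions (\ref{adm}) with $r\le3$ then do not involve the derivatives of $\psi$, so we may set all fermion data to zero. The remaining conditions are inhomogeneous linear equations for $\partial^2A$ and $\partial^3A$, while
\begin{equation}
Q=2\,\Box A\cdot\Box A+4\,\partial_\mu\partial_\nu A\cdot\partial^\mu\partial^\nu A+(\text{terms linear in }\partial^2A,\ \partial^3A). \label{Q2}
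\end{equation}
Choose a space-like $u$ with $u\cdot A=0$, and null vectors $k,l$ orthogonal to $u$ with $k\cdot l\ne0$. The shift
\begin{equation}
\partial_\mu\partial_\nu A_\rho\to\partial_\mu\partial_\nu A_\rho+s\,(k_\mu k_\nu+l_\mu l_\nu)u_\rho \label{shift}
\end{equation}
represents two crossing transverse waves and preserves admissibility at order 2. By assumption admissible data of order 2 exist, and those with $s=0$ and $s=1$ can be continued to order 3. By linearity, the whole line through these two continuations is admissible. Along this line
\[
Q=8s^2(k\cdot l)^2u^2+(\text{terms of lower degree in }s),
\]
which does not vanish for all $s$. Therefore $\xi=0$.\footnote{The nonlinearity of the constraint is essential here. The linear condition $n\cdot A=0$ can be added to the equation $\Box A_\mu=0$ without any conflict.}

Next consider the self-couplings. Lorentz covariance gives $B^{\mu\nu}=b_1(A^2)\eta^{\mu\nu}+b_2(A^2)A^\mu A^\nu$, so the one-derivative term equals $b(A^2)\,\partial\cdot A$ up to a total derivative. For constrained fields we thus have
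\begin{equation}
E^\nu=\partial_\mu f^{\mu\nu}+(\beta\,\partial\cdot A+\beta_0)A^\nu-\psi^\dagger h^\nu\psi
\end{equation}
with two constants $\beta,\beta_0$. The constraint implies $A\cdot\Box A=-\partial_\mu A_\nu\partial^\mu A^\nu$, so that at $\psi=0$
\begin{equation}
\partial\cdot E+\beta A\cdot E=(\beta\,\partial\cdot A+\beta_0)(\partial\cdot A+\beta n^2M^2)-\beta\,\partial_\mu A_\nu\partial^\mu A^\nu . \label{ab}
\end{equation}
The right-hand side must vanish on all admissible data of order 1. Take $\partial_\mu A_\nu=k_\mu u_\nu$, with $u$ as above and $k$ now arbitrary. The terms quadratic in $k$ give $\beta[(k\cdot u)^2-k^2u^2]=0$, so $\beta=0$. The linear terms then give $\beta_0=0$.

It remains to impose $\partial_\nu(\psi^\dagger h^\nu\psi)=0$ on admissible data of order 2. Eliminating $\partial_0\psi$ by the Dirac equation gives
\begin{equation}
\partial_\nu(\psi^\dagger h^\nu\psi)=2\,{\rm Re}\sum_{j=1}^3\psi^\dagger(h^j-h^0\alpha^j)\partial_j\psi+\psi^\dagger\big(\partial_\nu h^\nu+i[h,h^0]\big)\psi . \label{fer}
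\end{equation}
The values of $\psi$ and $\partial_j\psi$ are arbitrary, so $h^j=h^0\alpha^j$. Hermiticity then shows that $h^0$ commutes with the $\alpha^j$. The four derivatives $\partial_\nu A$ are independent tangent vectors of $\Sigma$, so each $h^\nu$ is constant on $\Sigma$. Thus
\begin{equation}
h^\nu=-t\,\alpha^\nu\quad\text{on }\Sigma, \label{t}
\end{equation}
where $t$ is a constant Hermitian flavour matrix that may contain $\gamma_5$. It follows that $h+tA_\nu\alpha^\nu$ has zero gradient on $\Sigma$ and equals a constant $\mathcal M$ there. The last term of (\ref{fer}) gives $[t,\mathcal M]=0$. The Eulerians are therefore those of QED with charge matrix $t$. The converse is included in Sec.~3.

Whether every electromagnetic field can be brought to the gauge (\ref{con}) was raised as an open question in \cite{cjk}. As noted in \cite{dirac,nambu}, the gauge function $\theta$ has to solve a Hamilton-Jacobi equation. For a smooth potential on Minkowski space, and with $\theta=S/\varepsilon$, this equation reads
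\begin{equation}
(\partial S)^2+2\varepsilon\,A\cdot\partial S+\varepsilon^2C(A)=0 . \label{HJ}
\end{equation}
Prescribe $S=-x^3$ at $x^0=0$ and take the simple root $\partial_0S$ near 1. For $\varepsilon=0$ the solution is $S=x^0-x^3$. Its characteristics are parallel lines, so the map from initial point and curve parameter to space-time is a linear isomorphism. On any fixed closed ball of these variables the map depends smoothly on $\varepsilon$. Given a bounded region, choose the ball large and then $\varepsilon\neq0$ small. The map is then a diffeomorphism onto a set containing the region, and the method of characteristics gives a smooth solution there. Hence \emph{the gauge (\ref{con}) can be reached on every bounded region}, however strong the field.

On the whole of space-time this can fail. Suppose that a smooth $A_\mu$ with $A^2=M^2$ describes a nonzero uniform magnetic field along the 3-axis. Changing its sign if necessary, we may take $A^\mu$ future directed. Its integral curves obey $\ddot x_\mu=\dot x^\nu f_{\nu\mu}$, so they are helices. Since $f_{12}\ne0$, there is a point $x$ where $(A_1,A_2)\ne0$. Let $\Gamma$ be one full turn of the helix starting at $x$, and let $\Gamma'$ be its image under a nontrivial rotation of the 12-plane about $x$. The two curves have the same end points and the same proper time $\tau$. Their projections enclose the same flux, so
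\[
\int_{\Gamma'}A\cdot dx=\int_\Gamma A\cdot dx=M\tau .
\]
But $A\cdot\dot x\ge M\sqrt{\dot x^2}$ for future time-like $\dot x$, with equality only when $\dot x$ is parallel to $A$. Thus $\Gamma'$ is a second integral curve through $x$, which is impossible\footnote{Obstacles to smooth evolution in fixed-norm vector theories are also discussed in \cite{carroll}.}.

We finally show that gauge invariance cannot be derived for an arbitrary Lagrangian. With $n^2=1$ and $j^\mu=\overline\psi\gamma^\mu\psi$, consider
\begin{equation}
L_*=-\frac12\Big(2-\frac{A^2}{M^2}\Big)\partial_\mu A_\nu\partial^\mu A^\nu+\overline\psi(i\gamma\partial-m)\psi-\frac g2\Big(3-\frac{A^2}{M^2}\Big)A\cdot j . \label{star}
\end{equation}
It is Lorentz invariant, has a global $U(1)$ symmetry, and contains no operator of dimension above six. Near $\Sigma$ its field equations are wave and Dirac equations with invertible leading coefficients. Their solutions are fixed by the Cauchy data, so there is no gauge symmetry. Direct variation gives, for all fields,
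\begin{equation}
A\cdot E=\frac12\partial_\mu\Big[\Big(1-\frac C{M^2}\Big)\partial^\mu C\Big]+\frac C{M^2}\Big(2\,\partial_\mu A_\nu\partial^\mu A^\nu+\frac32\,gA\cdot j\Big). \label{prop}
\end{equation}
On any solution, therefore, $C$ obeys a homogeneous wave equation. If $C=\partial_0C=0$ initially, then $C=0$ as long as the solution remains smooth. The constraint is preserved by the equations of motion themselves, which is the hypothesis of the conjecture in \cite{gse}.

For constrained fields the vector equation becomes
\begin{equation}
E^\nu=\Box A^\nu+\frac{A^\nu}{M^2}\,\partial_\mu A_\rho\partial^\mu A^\rho-g\Big(j^\nu-\frac{A^\nu}{M^2}A\cdot j\Big)=0 . \label{sig}
\end{equation}
By (\ref{prop}), its time component follows from its space components. With $A_0=(M^2+\vec A^{\,2})^{1/2}$, the latter and the Dirac equation are solved for $\partial_0^2\vec A$ and $\partial_0\psi$. All admissible data can thus be continued, and the theory is unrestricted. It is not QED in any gauge. At lowest order $\Box\vec A=g\vec j$, so three massless modes propagate and there is no Gauss law. For $g=0$, Eq.~(\ref{sig}) is the known sigma-model aether \cite{carroll}, which is normally defined with a Lagrange multiplier. The Lagrangian (\ref{star}) produces it without one. It escapes the argument of \cite{cfjn,cfn} because its identity, $A\cdot E=0$ on $\Sigma$, contains no divergence term.

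\section{Non-Abelian theory}

We now take the general Lagrangian (\ref{L}), and first collect some facts about $\Sigma$. They hold for any Lorentz invariant $C$ whose gradient $N^\mu_a=\partial C/\partial A^a_\mu$ is nonzero on $\Sigma$. For $e\in\mathbb R^D$, let $P_e$ be the space of Lorentz vectors $u$ with $u_\mu e^aN_a^\mu=0$. Its dimension is at least three. We call the tangent vectors $v^a_\mu=u_\mu e^a$ with $u\in P_e$ \emph{simple}, and write $v=u\otimes e$.

(a) Simple vectors span the tangent space. Indeed, if a linear form $N'$ vanishes on them, then $e^aN'_a$ is a multiple of $e^aN_a$ for every $e$. The map $e^aN_a\mapsto e^aN'_a$ is then well defined and has every vector as an eigenvector, so $N'$ is a multiple of $N$.

(b) A subspace of Minkowski space of dimension at least two contains a space-like vector. Being space-like is an open condition, so such vectors span the subspace.

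(c) $\Sigma$ lies in no affine hyperplane. Such a hyperplane would be Lorentz invariant, whereas a sum of vector representations contains no invariant line.

We shall also use the following lemma twice.

\medskip
\noindent\textbf{Lemma.} \emph{Let $S^b_\mu(v)$ be linear in the tangent vector $v$. For simple $v=u\otimes e$ and $w=u'\otimes e'$, put $p=e'^bS^b(v)$ and $p'=e^bS^b(w)$. Suppose that one of the two relations}
\begin{equation}
u_{(\mu}p'_{\nu)}+u'_{(\mu}p_{\nu)}=0,\qquad\qquad u\wedge p'-u'\wedge p=0 \label{lem}
\end{equation}
\emph{holds for all simple $v,w$. Then $S^b_\mu(v)=z_{bc}v^c_\mu$ with an antisymmetric matrix $z$.}
\medskip

To prove it, fix $u\ne0$, $e$ and $e'$, and let $u'$ vary in $P_{e'}$. In the first case the polynomial $k\cdot u$ divides $(k\cdot u')(k\cdot p)$. In the second case $u\wedge u'\wedge p=0$ for a space of $u'$ of dimension at least three. Either way $p$ is parallel to $u$, so $S^b(u\otimes e)=z^b(u,e)\,u$. Both relations (\ref{lem}) now give
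\[
e'^bz^b(u,e)=-e^bz^b(u',e')
\]
whenever $u,u'$ are not parallel. For any two choices of $u$ there is a $u'$ parallel to neither, so $z^b$ does not depend on $u$. The same equation then shows that $z^b=z_{bc}e^c$ with $z$ antisymmetric, and (a) completes the proof.

Assume now that the theory is unrestricted, and suppose that the matrix $\xi$ has an eigenvalue $\xi_0\ne0$. We need a point of $\Sigma$ at which $\xi_{ab}N_b=\xi_0N_a$ and the Hessian $C''$ is nonzero on the tangent space. For the constraint (\ref{con}), take $A^a_\mu=n_\mu q^a$, where $\kappa q$ is the eigenvector and $\kappa_{ab}q^aq^b=M^2$. There $C''(v,v)=2u^2\kappa_{ab}e^ae^b$ for simple $v$. For general $C$ and $\xi_{ab}=\xi_0\delta_{ab}$, such a point exists by (c), since a connected hypersurface with zero second fundamental form lies in a hyperplane.

By (a) and (b) there are simple $v=u\otimes e$ and $w=u'\otimes e'$, with $u,u'$ space-like, such that $C''(v,w)\ne0$. Choose null vectors $k\perp u$ and $l\perp u'$ with $k\cdot l\ne0$. Replace (\ref{Q}) and (\ref{shift}) by
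\begin{gather*}
Q=\Box^2C-N_{a\nu}\Big(\Box E_a^\nu+\frac{1-\xi_0}{\xi_0}\partial^\nu\partial\cdot E_a\Big),\\
\partial_\mu\partial_\nu A\to\partial_\mu\partial_\nu A+s\,(k_\mu k_\nu v+l_\mu l_\nu w).
\end{gather*}
At the chosen point fourth derivatives again cancel. For $\partial\Phi=0$ and zero fermion data the conditions up to order 3 are again linear, and the shift preserves admissibility at order 2. The argument of Sec.~2 gives an admissible line on which $Q$ has the leading term $4s^2(k\cdot l)^2C''(v,w)$. This contradiction proves that $\xi=0$.

We next derive the identity among the Eulerians. With $\xi=0$, the divergence $\partial_\nu E^\nu_a$ is a function of the data of order 2, and it vanishes on all admissible ones. The second derivatives in these data are restricted only by $E_J=0$ and $\partial_\mu\partial_\nu C=0$. These linear conditions are independent. A relation among them would read $X^IK_{IJ}(k)+Y(k)N_J=0$ for all $k$, with $Y$ a quadratic form. Taking $J=(b,\rho)$ and contracting with $k_\rho$ gives $Y(k)\,k\cdot N_b=0$, so $Y=0$ and then $X=0$.

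By linear algebra, the second-derivative part of $\partial_\nu E_a^\nu$ is therefore a unique combination
\begin{equation}
k_\mu k_\nu\Omega^{\mu\nu}_{aJ}=X^I_aK_{IJ}(k)+Y_a(k)N_J . \label{sym}
\end{equation}
Uniqueness makes the coefficients smooth, Lorentz covariant functions of $A\in\Sigma$ and $\phi$. Again take $J=(b,\rho)$ and contract with $k_\rho$. The left side becomes antisymmetric in $a,b$. The right side becomes $Y_a(k)\,k\cdot N_b$, a matrix of rank at most one. An antisymmetric matrix has even rank, so $Y_a=0$. Thus
\begin{equation}
\Delta_a\equiv\partial_\nu E^\nu_a-X^I_a(\Phi)E_I \label{id}
\end{equation}
contains no second derivatives. It vanishes for all $A\in\Sigma$, all $\phi$, all tangent $\partial_\mu\Phi$, and all $\psi,\partial_\mu\psi$ obeying the Dirac equation. Its fermionic part and its bosonic parts of degree 2, 1 and 0 in $\partial\Phi$ vanish separately. So far the functions $X^I_a=(X^b_{a\mu},X^i_a)$ are unknown.

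The part of degree 2 is
\begin{equation}
(\partial_\nu\Omega^{\mu\nu}_{aJ})\,\partial_\mu\Phi^J=0 . \label{two}
\end{equation}
Put $\partial_\mu\Phi=k_\mu y$ with $y=(v,\chi)$, where $v$ is tangent to $\Sigma$ and $\chi$ is any scalar direction. Write $\partial_y$ for the derivative along $y$ in field space. By (\ref{sym}),
\begin{equation}
k^2\sigma_a(y)=(k\cdot v^b)(k\cdot\partial_yX^b_a),\qquad \sigma_a(y)\equiv v^b\cdot\partial_yX_a^b-\chi^i\partial_yX^i_a . \label{kil}
\end{equation}
If $v$ is a sum of two simple vectors, (b) provides a non-null $k$ orthogonal to all $v^b$, and so $\sigma_a(y)=0$. A quadratic form that vanishes on all pairwise sums from a spanning set is zero. Hence both sides of (\ref{kil}) vanish identically. Taking the trace of the right side, as a quadratic form in $k$, shows that the two terms of $\sigma_a$ vanish separately. We are left with
\begin{equation}
(k\cdot v^b)(k\cdot\partial_yX^b_a)=0,\qquad \chi^i\partial_yX^i_a=0 . \label{kil2}
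\end{equation}

The terms of (\ref{kil2}) bilinear in $v$ and $\chi$ show that $X^b_{a\mu}$ is independent of $\phi$ and that $X^i_a$ is independent of $A$. The second equation is then Killing's equation in flat space. The first, after polarization, is the first relation of the Lemma for $S^b(v)=\partial_vX_a^b$. So $dX^b_{a\mu}=c_{abc}(A)\,dA^c_\mu$ on $\Sigma$, with $c_{abc}=-c_{acb}$. The exterior derivative of this equation, on two simple vectors, is
\[
u\,(\partial_wc_{abc})e^c=u'\,(\partial_vc_{abc})e'^c .
\]
Choosing $u'$ not parallel to $u$ gives $\partial_vc_{abc}=0$, so the $c_{abc}$ are constants. Lorentz covariance excludes a constant term in $X^b_{a\mu}$, and we find
\begin{equation}
X^b_{a\mu}=c_{abc}A^c_\mu,\qquad X^i_a=\tau_a^{ij}\phi^j+m_a^i,\qquad \tau_a^{ij}=-\tau_a^{ji}. \label{X}
\end{equation}
The higher powers of the bosonic fields, which were neglected in \cite{cfn}, are thus exactly absent from the identity.

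These coefficients determine $\Omega$. The general solution of (\ref{sym}) with $\Omega^\mu_{IJ}=-\Omega^\mu_{JI}$ is
\begin{eqnarray}
\Omega^{\mu\nu\rho}_{ab}&=&\eta^{\mu\nu}X^{b\rho}_a-\eta^{\mu\rho}X^{a\nu}_b-\eta^{\nu\rho}(X_a^{b\mu}-X_b^{a\mu})+\epsilon^{\mu\nu\rho\sigma}Z_{ab\sigma},\notag\\
\Omega^{\mu\nu}_{ai}&=&-\eta^{\mu\nu}X^i_a+\Theta^{\mu\nu}_{ai}, \label{Om}
\end{eqnarray}
with $Z$ symmetric in $a,b$ and $\Theta$ antisymmetric in $\mu,\nu$.\footnote{In the first line, the difference of two solutions is antisymmetric in $\mu,\nu$. Its part symmetric in $a,b$ is also antisymmetric in $\nu,\rho$, and gives the $\epsilon$ term. Its other part is symmetric in $\nu,\rho$. This part vanishes, as does any tensor that is antisymmetric in one pair of indices and symmetric in an overlapping pair.} Insert $\partial_\mu A=k_\mu v+l_\mu w$ and $\partial_\mu\phi=0$ into (\ref{two}), with $v,w$ simple. The terms bilinear in $k$ and $l$ are
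\begin{eqnarray}
&&(c_{bac}+c_{cab})e^be'^c\,\big[(k\cdot u')(l\cdot u)-(k\cdot u)(l\cdot u')\big]\notag\\
&&\qquad+\,\epsilon^{\mu\nu\rho\sigma}k_\mu l_\nu\big(u_\rho e^b\partial_wZ_{ab\sigma}-u'_\rho e'^b\partial_vZ_{ab\sigma}\big)=0 . \label{bil}
\end{eqnarray}
For any $e,e'$, fact (b) lets us choose $u,u'$ space-like and orthogonal. Setting $k=u$ and $l=u'$ removes the second line and gives $c_{bac}=-c_{cab}$. Hence $c_{abc}$ is totally antisymmetric.

What is left of (\ref{bil}) is the second relation of the Lemma, so $\partial_vZ_{ab\sigma}=z_{abc}v^c_\sigma$. The tensor $z_{abc}$ is symmetric in $a,b$ and antisymmetric in $b,c$, and therefore vanishes. Then $Z$ is a Lorentz vector depending only on scalars, so $Z=0$. The terms of (\ref{two}) bilinear in $\partial A$ and $\partial\phi$ now give $\partial_v\Theta=0$, and covariance gives $\Theta=0$ as well.

We do not yet know that $c_{abc}$ defines a Lie algebra. Nevertheless we can put
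\begin{equation}
F^a_{\mu\nu}=f^a_{\mu\nu}+c_{abc}A^b_\mu A^c_\nu,\qquad\nabla_\mu\phi^i=\partial_\mu\phi^i-A^a_\mu X^i_a,
\end{equation}
and let $L_0$ be the first two terms of (\ref{YM}). Its one-derivative part is $-c_{abc}\partial_\mu A^a_\nu A^{b\mu}A^{c\nu}-A^{a\mu}X^i_a\partial_\mu\phi^i$, which reproduces (\ref{Om}) with $Z=\Theta=0$. So, for $A\in\Sigma$, the two-forms $\Omega^\mu_{IJ}d\Phi^I\wedge d\Phi^J$ of $L$ and $L_0$ differ only by $d\phi\wedge d\phi$ terms. Both forms are closed, so the coefficients of these terms are independent of $A$. They carry one Lorentz index and hence vanish. For constrained fields, the bosonic part of the Eulerians of $L$ is therefore that of $L_0-U$, where $U(A,\phi)$ is $V$ minus the potential contained in $L_0$.

To obtain the rest of the bosonic identity, vary $L_0-U$ by
\begin{equation}
\delta A^b_\mu=\partial_\mu\omega^b+\omega^aX^b_{a\mu},\qquad\delta\phi^i=\omega^aX_a^i . \label{trans}
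\end{equation}
One finds
\begin{align*}
\delta F^b_{\mu\nu}&=\omega^a\big(c_{abc}F^c_{\mu\nu}-\mathcal J_{abcd}A^c_\mu A^d_\nu\big),&\mathcal J_{abcd}&=c_{abe}c_{ecd}+c_{ace}c_{edb}+c_{ade}c_{ebc},\\
\delta\nabla_\mu\phi&=\omega^a\big(\tau_a\nabla_\mu\phi+A^b_\mu R_{ab}\big),&R^i_{ab}&=\tau^{ij}_aX^j_b-\tau^{ij}_bX^j_a+c_{abc}X^i_c,
\end{align*}
where $\mathcal J$ is totally antisymmetric. The variation of the action is $-\int\omega^a\Delta_a$, so at $\psi=0$
\begin{equation}
-\Delta_a=\frac12\mathcal J_{abcd}F^{b\mu\nu}A^c_\mu A^d_\nu+A^b_\mu R^i_{ab}\nabla^\mu\phi^i+\partial_\mu U^\mu_a-X^I_aU_I . \label{rest}
\end{equation}
The vanishing of its part of degree 1 is an equality of one-forms in the variables $A\in\Sigma$ and $\phi$,
\begin{equation}
-dU^\mu_a=\mathcal J_{abcd}A^{c\mu}\,(A^d\cdot dA^b)+A^{b\mu}R^i_{ab}\,d\phi^i . \label{one}
\end{equation}
The right side must be closed. Its exterior derivative on a simple $v$ and a scalar direction $\chi$ is $u^\mu e^bR^i_{ab}\chi^i$, so $R_{ab}=0$. On $u\otimes e$ and $u\otimes e'$, with $u\in P_e\cap P_{e'}$, closedness gives
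\[
(u\cdot p)\,u^\mu-u^2p^\mu=0,\qquad p^\mu\equiv\mathcal J_{abcd}e^be'^cA^{d\mu}.
\]
The space $P_e\cap P_{e'}$ has dimension at least two. By (b), $p$ is parallel to two independent vectors, so $p=0$. This holds at every point of $\Sigma$, and (c) gives $\mathcal J=0$.

We have obtained the Jacobi identity. Since the structure constants are totally antisymmetric, the Lie algebra is compact. The equation $R_{ab}=0$ says that (\ref{X}) is an action of this algebra on the scalars. Equation (\ref{one}) now makes $U^\mu_a=\partial U/\partial A^a_\mu$ a constant vector, which must vanish by covariance. So on $\Sigma$ the function $U$ depends only on $\phi$, and its normal derivative is zero as well. The remaining term of (\ref{rest}) gives $X^i_a\partial_iU=0$, so $U(\phi)$ is invariant.

The fermionic part of $\Delta_a=0$ reads $\partial_\nu(\psi^\dagger h_a^\nu\psi)=X^I_a\psi^\dagger h_I\psi$. Apply (\ref{fer}) to each $h_a^\nu$. The terms containing $\partial_j\psi$ and $\partial_\nu\Phi$ give, exactly as for (\ref{t}), $h^\nu_a=-t_a\alpha^\nu$ with constant Hermitian $t_a$ commuting with the $\alpha^\nu$. Hence $h$ agrees on $\Sigma$, together with its first derivatives, with $-t_aA^a_\nu\alpha^\nu+\mathcal M(\phi)$. The remaining terms give $X_a^Ih_I=i[t_a,h]$. This equation is affine in $A$, so by (c) it splits into
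\begin{equation}
[t_a,t_b]=ic_{abc}t_c,\qquad X^i_a\partial_i\mathcal M=i[t_a,\mathcal M].
\end{equation}
With $\nabla_\mu\psi=(\partial_\mu-it_aA^a_\mu)\psi$, the Lagrangian (\ref{YM}) is thus invariant under (\ref{trans}) and $\delta\psi=i\omega^at_a\psi$. It has the same Eulerians as $L$ for all constrained fields. This proves necessity.

For the converse, note that data obeying the conditions on $C$ in (\ref{adm}) are the Taylor data of some field with $A(x)\in\Sigma$. So $L$ and $L_{YM}$ have the same admissible data, and we may work with $L_{YM}$. Represent admissible data of any order $r\ge1$ by polynomials in $x$. All Eulerians are then $O(x^{r-1})$, and $C=O(x^{r+1})$. We must remove their leading terms by adding homogeneous polynomials of degree $r+1$ to $\Phi$ and of degree $r$ to $\psi$.

Any nonzero homogeneous scalar differential operator with constant coefficients is surjective on homogeneous polynomials, because its transpose is multiplication by a nonzero polynomial. This settles the scalar equations. It also settles the Dirac equation, whose operator is a factor of $\Box$. By the Noether identity of $L_{YM}$, the degree $r-1$ part $j^\nu_a$ of $E^\nu_a$ satisfies $\partial\cdot j_a=0$. It is therefore cancelled by $\delta A^{a\nu}=-\partial_\mu\Pi_a^{\mu\nu}$, where $\Pi_a$ is an antisymmetric solution of
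\[
\Box\Pi_a^{\mu\nu}=\frac{x^\mu j_a^\nu-x^\nu j_a^\mu}{r+2}.
\]
Finally, choose $e$ with $e^aN_a\ne0$ and add $e^a\partial_\mu\theta$ to $A^a_\mu$, with $\theta$ of degree $r+2$. This leaves the Eulerians unchanged in degree $r-1$. It shifts the leading term of $C$ by $e^aN_a\cdot\partial\theta$, which can be chosen to cancel that term. The data are now admissible at order $r+1$, and the theorem is proved.

For renormalisable couplings and the constraint (\ref{con}), the theorem fixes the Lagrangian even away from $\Sigma$. The functions $\Omega$ and $h$ are then affine in the fields, so by (c) they equal those of $L_{YM}$ everywhere. The two potentials differ by a polynomial of degree at most four that vanishes on $\Sigma$ together with its gradient. Since $C$ is irreducible, this polynomial is divisible by $C^2$. Hence, up to a total derivative,
\begin{equation}
L=L_{YM}-\lambda\,\big(\kappa_{ab}A^a_\mu A^{b\mu}-n^2M^2\big)^2 \label{ren}
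\end{equation}
with a constant $\lambda$.

Suppose in addition, as in \cite{cfjn}, that the vectors form the adjoint representation of a global symmetry $G$, and take $G$ compact and simple. The uniqueness of (\ref{X}) makes $c_{abc}$ an invariant three-form, hence a multiple of the structure constants of $G$. This multiple is the gauge coupling.

The other results of Sec.~2 also extend when $\kappa_{ab}=\delta_{ab}$. A finite gauge transformation with parameter $\theta e^a$, where $e$ is a fixed unit vector, changes $C$ by $2e^aA^a\cdot\partial\theta+(\partial\theta)^2$. This leads again to an equation of the form (\ref{HJ}). So every smooth Yang-Mills solution is, on any bounded region, gauge equivalent to a solution of the constrained theory. Likewise, Eqs.~(\ref{star})--(\ref{sig}) remain valid when $A_\mu$ and $j^\mu$ are replaced by $A^a_\mu$ and $\overline\psi\gamma^\mu t_a\psi$, with $a$ summed in scalar products. This gives a counterexample to the general conjecture for every compact group.

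\section{Conclusion}

We have turned the mechanism proposed in \cite{cfjn} into a necessary and sufficient criterion for the Lagrangians (\ref{L}). The SLIV constraint can be added to the equations of motion with no further restriction exactly when these are Yang-Mills equations on the constraint surface. Lorentz invariance forces this surface to be curved, and its curvature selects the Maxwell kinetic term. The absence of supplementary conditions then yields the Noether identity, the Jacobi identity and the matter representations. The internal symmetry is therefore a result of the argument, and renormalisability is not needed.

This also answers the question about higher-dimensional operators raised in \cite{cfn}. Within the class (\ref{L}) they cannot break the gauge symmetry of the constrained equations, whatever their dimension. Once two-derivative couplings are admitted, operators of dimension six already allow a consistent theory with no gauge symmetry, so the emergence conjecture does not hold for arbitrary Lagrangians.

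Our results are classical, and anomaly cancellation remains a separate requirement. We have not treated Majorana masses, Pauli terms or four-fermion couplings, nor classified all theories with two-derivative interactions. Such a classification must contain both the gauge theories (\ref{YM}) and aether theories such as (\ref{star}). It would be interesting to know what else it contains.

\end{document}
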